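\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}

\title[Leafwise fixed points without regularity]{Leafwise Fixed Points of Non-Regular Coisotropic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed coisotropic submanifold of a geometrically bounded symplectic manifold. Ziltener proved that if $N$ is regular, then a non-degenerate, Hofer-small Hamiltonian diffeomorphism has at least as many leafwise fixed points as the sum of the $\Z_2$-Betti numbers of $N$. We extend this, with the same energy threshold and with multiplicities, to the case in which the leaf space is an orbifold. For smaller energies we obtain a larger bound. For an arbitrary family of hypersurfaces we show that leafwise fixed points exist on almost every level, and that the Betti bound holds on almost every non-degenerate level on which they avoid the closed leaves. As an application, on every closed stable coisotropic submanifold, an open and dense set of Hofer-small maps has leafwise fixed points.
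\end{abstract}

\maketitle
\tableofcontents

\section{Main results}\label{sec:main}

\subsection*{Leafwise fixed points}
Let $N$ be a closed coisotropic submanifold of a symplectic manifold $(M,\om)$, and let $\phi\in\Ham(M,\om)$. We write $\Fix(\phi,N)$ for the set of leafwise fixed points, i.e., of those $x\in N$ for which $\phi(x)$ lies on the isotropic leaf through $x$. We write $d$ for the Hofer distance and $b(X):=\sum_i\dim H_i(X,\Z_2)$. The number $A(M,\om,N)\in[0,\infty]$ is the infimum of the positive symplectic areas of disks with boundary in a leaf. The remaining notions are recalled in Section \ref{sec:back}.

Suppose that $(M,\om)$ is (geometrically) bounded and that $N$ is \emph{regular}, meaning that its leaves are the fibers of a fiber bundle. F.~Ziltener \cite[Theorem 1]{Zi1} found a positive constant $C\geq A(M,\om,N)$ such that
\[|\Fix(\phi,N)|\geq b(N)\]
whenever $d(\phi,\id)<C$ and $(N,\phi)$ is non-degenerate. Regularity cannot simply be omitted. V.~Ginzburg and B.~G\"urel \cite[Theorem 1.1]{GG} constructed a closed hypersurface in $\R^{2n}$, $n\geq2$, and maps of arbitrarily small Hofer norm that have no leafwise fixed point on it.

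\medskip\noindent{\bf Question A:} How much of Ziltener's theorem survives if $N$ is not regular?\medskip

We call $N$ \emph{quasi-regular} iff all its leaves are compact with finite holonomy, so that the leaf space is an orbifold. In this case let $m(x)$ be the order of the holonomy group at $x$. The pairs consisting of a point of $N$ and an element of its holonomy group form a closed manifold $IN$, the \emph{inertia manifold}, whose components may have different dimensions. It contains $N$ as a union of components. If $N$ is regular then $m\equiv1$ and $IN=N$. Otherwise $b(IN)>b(N)$. Hence the first result contains Ziltener's theorem.

\begin{thm}\label{thm:orb}
Let $(M,\om)$ be bounded and $N\sub M$ a closed, quasi-regular coisotropic submanifold. There exist $0<C'\leq C\leq\infty$ with $C\geq A(M,\om,N)$ such that the following holds. If $\phi\in\Ham(M,\om)$ and $(N,\phi)$ is non-degenerate, then
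\[\sum_{x\in\Fix(\phi,N)}m(x)\ \geq\ \begin{cases}b(N),&\text{if }d(\phi,\id)<C,\\ b(IN),&\text{if }d(\phi,\id)<C'.\end{cases}\]
For a $C^\infty$-open and dense set of $\phi$, the pair $(N,\phi)$ is non-degenerate and the left hand side equals $|\Fix(\phi,N)|$.
\end{thm}

The next two results make no assumption on the dynamics of the foliation. By a \emph{commuting family} of codimension $k\geq1$ we mean a proper submersion $h\colon U\to B$ from an open subset of $M$ onto an open subset of $\R^k$, whose components Poisson commute. Its levels $N_a:=h^{-1}(a)$ are closed and coisotropic. Their leaves are the orbits of the locally free $\R^k$-action $\Phi$, where $\Phi_\eta$ is the time-one flow of $-\langle\eta,h\rangle$. For $k=1$ the commutation condition is empty, and every closed coorientable hypersurface is a level of such a family.

\begin{thm}\label{thm:ae}
Let $(M,\om)$ be bounded, $h\colon U\to B$ a commuting family of codimension one, and $B_0\sub B$ compact. There exists $C>0$ such that for every $\phi\in\Ham(M,\om)$ with $d(\phi,\id)<C$, the following holds for almost every $a\in B_0$.
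\begin{enumerate}[(i)]
\item $\Fix(\phi,N_a)\neq\emptyset$.
\item If $(N_a,\phi)$ is non-degenerate and no point of $\Fix(\phi,N_a)$ lies on a closed leaf, then $|\Fix(\phi,N_a)|\geq b(N_a)$.
\end{enumerate}
\end{thm}

If the closed leaves fill a null set, then for a dense set of $\phi$ the hypotheses in (ii) hold on almost every level (Remark \ref{rmk:generic}). In arbitrary codimension we have the following statement about \emph{every} level.

\begin{thm}\label{thm:every}
Let $(M,\om)$ be bounded, $h\colon U\to B$ a commuting family, and $B_0\sub B$ compact. There exists $C>0$ such that for every $\phi\in\Ham(M,\om)$ with $d(\phi,\id)<C$ and every $a\in B_0$ the following holds.
\begin{enumerate}[(i)]
\item There are $x_\nu\in U$ and $\eta_\nu\in\R^k$ with
\[\phi(x_\nu)=\Phi_{\eta_\nu}(x_\nu),\qquad(1+|\eta_\nu|)\,|h(x_\nu)-a|\to0.\]
In particular, $a$ is a limit of levels that carry leafwise fixed points.
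\item There is a point $x\in N_a\cap\phi^{-1}(N_a)$ such that $f(\phi(x))=f(x)$ for every Lipschitz function $f\colon N_a\to\R$ that is constant on the leaves.
\end{enumerate}
\end{thm}

\subsubsection*{Examples}
Let $\mu$ be a proper moment map for an action of a compact connected group. Then $\mu^{-1}(0)$ is quasi-regular as soon as $0$ is a regular value. The action need not be free.

To be concrete, let $w_1,\dots,w_n$ be positive integers with greatest common divisor $1$, and $N:=\{z\in\C^n\mid\sum w_j|z_j|^2=1\}$. The leaves are the orbits of the circle action $\zeta\cdot z=(\zeta^{w_j}z_j)_j$. Let $P$ be the set of $\zeta\in S^1$ such that $\zeta^{w_j}=1$ for some $j$. Then $IN$ consists of one odd-dimensional sphere for each $\zeta\in P$. Thus Theorem \ref{thm:orb} gives $2|P|$ leafwise fixed points for a generic Hofer-small map, although $b(N)=2$.

\subsubsection*{Idea of the proofs}
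All three theorems are reduced to one statement about Lagrangian intersections, Theorem \ref{thm:L}. For Theorem \ref{thm:orb} the Lagrangian is the holonomy groupoid of $N$, immersed in $M\x M$.

For a commuting family we treat the flow time $\eta$ as a Lagrange multiplier. Without a contact condition the action does not control $\eta$. We therefore cut the problem off where $\eta$ is large, which creates spurious solutions. To show that enough genuine solutions remain, we add a penalty $\tau\ell$, where $\ell$ is large on the spurious ones, and we increase $\tau$ from $0$ to $1$ in many steps. A determinant argument shows that at each step $b(N_a)$ distinct solutions are used, and that the total energy spent is controlled by the Hofer norm. Since a spurious solution is expensive, it can be used only for a small set of $\tau$.

\subsubsection*{Discussion of optimality}
By the example in \cite{GG}, ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thm:ae}, however small $C$ is. The lower bound for $C$ in Theorem \ref{thm:orb} is already sharp for Stiefel manifolds \cite[Proposition 3]{Zi1}.

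The bound $b(IN)$ is attained for the ellipsoids above. Let $\phi$ be the translation by a small vector $v$ with all $v_j\neq0$, cut off far from $N$. The equation $z+v=\zeta\cdot z$ with $z\in N$ amounts to
\[z_j=v_j/(\zeta^{w_j}-1),\qquad\sum_jw_j|v_j|^2|\zeta^{w_j}-1|^{-2}=1.\]
On each of the $|P|$ arcs of $S^1\setminus P$ the sum is a strictly convex function of the angle that tends to infinity at both ends. So there are exactly $2|P|$ solutions. They are non-degenerate and have $m(z)=1$.

\subsection*{An application}
Let $\dim M=2n$. A coisotropic submanifold $N$ of codimension $k\geq1$ is called \emph{stable} iff it carries one-forms $\alpha_1,\dots,\alpha_k$ such that $\ker\om|_N\sub\ker d\alpha_i$ and $\alpha_1\wedge\dots\wedge\alpha_k\wedge\om|_N^{n-k}$ is a volume form. This class contains all submanifolds of contact type, restricted or not, and it is closed under products. Ginzburg and G\"urel \cite[Section 1.1]{GG} raised the following question and pointed out that it was open even for hypersurfaces in $\R^{2n}$.

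\medskip\noindent{\bf Question B:} If $N$ is closed and stable, does every Hofer-small $\phi$ have a leafwise fixed point?\medskip

We answer it for generic $\phi$.

\begin{cor}\label{cor:stable}
Let $(M,\om)$ be bounded and $N\sub M$ a non-empty closed stable coisotropic submanifold. There exists $C>0$ such that the ball $\mathcal B:=\{\phi\in\Ham(M,\om)\mid d(\phi,\id)<C\}$ has the following properties.
\begin{enumerate}[(i)]
\item The graph of every $\phi\in\mathcal B$ meets the closure of the leaf relation of $N$.
\item We have $\Fix(\phi,N)\neq\emptyset$ for a $C^\infty$-open and dense set of $\phi\in\mathcal B$.
\item If $N$ has no compact leaf with trivial holonomy, then for each integer $i$ we have $|\Fix(\phi,N)|\geq i$ for a $C^\infty$-open and dense set of $\phi\in\mathcal B$.
\end{enumerate}
\end{cor}

We do not know whether (ii) holds for all $\phi\in\mathcal B$. Nor do we know whether the condition on closed leaves can be removed from Theorem \ref{thm:ae}(ii).

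\subsection*{Related results}
For arbitrary closed $N$, leafwise fixed points were found by J.~Moser \cite{Mo} and A.~Banyaga \cite{Ba} if $\phi$ is $C^1$-small, and by Ziltener \cite{Zi2} if it comes from a $C^0$-small flow. Hofer-smallness implies neither condition.

Apart from \cite{Zi1}, the earlier theorems for Hofer-small maps that we know of assume some variant of the contact type condition. Existence results are due to H.~Hofer \cite{Ho}, Ginzburg \cite{Gi}, D.~Dragnev \cite{Dr}, and G\"urel \cite{Gu}. P.~Albers and U.~Frauenfelder \cite{AF} proved the Betti bound for hypersurfaces of restricted contact type. J.~Kang \cite{Ka2} extended it to higher codimension, given global defining functions. He also proved existence for unrestricted contact type in aspherical manifolds, for Hamiltonians supported in a standard neighborhood of $N$ \cite{Ka1,Ka2}. These papers are the closest ones to Theorems \ref{thm:ae} and \ref{thm:every}. Their thresholds are explicit, whereas ours in these two theorems are not. For stable $N$, positivity of the displacement energy was studied in \cite{Bo,Gi,Us}. It yields ordinary intersections of $N$ and $\phi(N)$ rather than leafwise ones. Cup-length versions of the Lagrangian case appear in \cite{Liu,AAC}.

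Several ingredients of our proofs are borrowed. Floer theory below the bubbling energy is due to Yu.~Chekanov \cite{Ch}; see also \cite{Oh}. The leaf relation was viewed as a Lagrangian in $M\x M$ in \cite{Mo} and \cite[Example 1.3]{Gi}. Lemma \ref{le:key}(b) adapts the Key Lemma of \cite{Zi1}. Fixed points were weighted by their isotropy order by S.~Allais \cite{Al}, for Hamiltonian maps of weighted projective spaces. Lagrange multipliers were brought to the leafwise problem in \cite{AF,Ka2}. Obtaining compactness at almost every value of a monotone parameter is M.~Struwe's idea \cite{St}, and Theorem \ref{thm:ae} is an analogue of his almost existence theorem for closed characteristics. The main new tool is Theorem \ref{thm:L}, a version of this idea that retains the full Betti bound.

\subsection*{Organization of the article}
Section \ref{sec:back} fixes definitions. Section \ref{sec:red} proves Theorem \ref{thm:L} and constructs the two Lagrangians to which it is applied. Section \ref{sec:proofs} deduces the results above. The appendix supplies two lemmas for Corollary \ref{cor:stable}.

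\section{Background}\label{sec:back}

\subsection*{Hamiltonian diffeomorphisms}
Our sign convention is $dH=\om(X_H,\cdot)$. We set $\|H\|:=\int_0^1(\sup H_t-\inf H_t)\,dt$, and $d(\phi,\id)$ is the infimum of $\|H\|$ over all $H$ whose time-one flow $\phi_H^1$ equals $\phi$. The $C^\infty$-topology is the compact-open one. For $S\sub\R$ we write $\operatorname{meas}S$ for the outer Lebesgue measure.

We will use the following fact from \cite[Appendix A.1]{Zi1}. If $d(\phi,\id)<C$ and $Y\sub M$ is compact, then there are a compactly supported $H$ and a point $x_0\in M$ with
\begin{equation}\label{eq:cut}
\|H\|<C,\qquad\phi_H^1=\phi\text{ near }Y,\qquad H_t(x_0)=0\text{ for all }t.
\end{equation}
One obtains $H$ from a Hamiltonian generating $\phi$ by subtracting its value at $x_0$ and cutting off. By the last condition, multiplication by a $[0,1]$-valued function does not increase $\|H\|$.

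\subsection*{Non-degeneracy}
Let $\pr\colon TN\to TN/TN^\om$ be the projection, and $\hol_c$ the linearized holonomy along a leafwise path $c$. As in \cite{Zi1}, the pair $(N,\phi)$ is \emph{non-degenerate} iff for every $x\in\Fix(\phi,N)$ and every leafwise path $c$ from $x$ to $\phi(x)$, the only $v\in T_xN$ with $d\phi\,v\in TN$ and $\pr d\phi\,v=\hol_c\pr v$ is zero. Equivalently, the graph of $d\phi(x)$ is transverse to the Lagrangian subspace
\begin{equation}\label{eq:Lambda}
\Lambda_c:=\{(v,w)\in T_{c(0)}N\x T_{c(1)}N\mid\pr w=\hol_c\pr v\}.
\end{equation}

Given a commuting family, a \emph{leafwise chord} of $\phi$ of level $a$ is a pair $(x,\eta)\in N_a\x\R^k$ with $\phi(x)=\Phi_\eta(x)$. We call it \emph{non-degenerate} iff the linearization of this equation on $N_a\x\R^k$ has trivial kernel. This is the condition above for the path $t\mapsto\Phi_{t\eta}(x)$. Since $\dim(N_a\x\R^k)=\dim M$, a non-degenerate leafwise chord persists under small changes of $a$ and $\phi$. Every leafwise path is homotopic in its leaf, with fixed endpoints, to one of the form $t\mapsto\Phi_{t\eta}(x)$. So $(N_a,\phi)$ is non-degenerate iff all leafwise chords of level $a$ are.

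\subsection*{The holonomy groupoid}
Let $G$ be the set of leafwise paths in $N$, where two paths are identified iff they have the same endpoints and the same holonomy germ. Let $\pi_0,\pi_1\colon G\to N$ be the endpoint maps.

Assume that $N$ is closed and quasi-regular. By local Reeb stability \cite[Chapter 2]{MM} every leaf has a saturated neighborhood of the form $(\tilde F\x\Sigma)/\Gamma$. Here $\Gamma$ is the holonomy group. It acts freely on the closed connected manifold $\tilde F$, and linearly and effectively on the open ball $\Sigma$. The leaves are the images of the sets $\tilde F\x\{z\}$. Over this neighborhood we have
\begin{equation}\label{eq:model}
G=(\tilde F\x\tilde F\x\Sigma)/\Gamma,\qquad\pi_i[f_0,f_1,z]=[f_i,z].
\end{equation}
Thus $G$ is a closed manifold of dimension $\dim M$. We have $IN=\{\pi_0=\pi_1\}\sub G$, and we identify $N$ with the classes of the constant paths.

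\subsection*{Boundedness and monotonicity}
The manifold $(M,\om)$ is \emph{bounded} iff it has a compatible almost complex structure $J_M$ whose metric is complete, with bounded sectional curvature and positive injectivity radius. We fix such a $J_M$. For $k\geq0$ and $a\in\R^k$ we define
\begin{gather*}
W:=M\x M\x\R^k\x\R^k\ni(x,y,\eta,\xi),\qquad D_a:=\{x=y,\ \xi=a\},\\
\Om:=\om\oplus(-\om)\oplus\textstyle\sum_id\xi_i\wedge d\eta_i,\qquad J:=J_M\oplus(-J_M)\oplus J_0,
\end{gather*}
where $J_0\partial_{\xi_i}=\partial_{\eta_i}$. Then $(W,\Om,J)$ is bounded and $D_a$ is Lagrangian. We also fix a tubular neighborhood $O$ of the diagonal $\Delta\sub M\x M$ and a primitive $\theta$ of $\om\oplus(-\om)$ on $O$ that vanishes along $\Delta$.

Let $L\sub W$ be a properly embedded Lagrangian that agrees with some $D_a$ outside a compact set. The \emph{monotonicity lemma} \cite[Propositions 4.3.1 and 4.7.2]{Si} provides $c_0,\rho_0>0$ with the following property. Let $\rho\leq\rho_0$, and consider a connected non-constant $J$-holomorphic curve that is mapped properly into an open ball of radius $\rho$, passes through its center, and has its (possibly empty) boundary on $L$. Then its area is at least $c_0\rho^2$. Non-compactness of $D_a$ causes no difficulty here, because one can reflect with the anti-holomorphic isometry $(x,y,\eta,\xi)\mapsto(y,x,\eta,2a-\xi)$. The constants for $D_a$ do not depend on $a$.

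A holomorphic plane, or half-plane with boundary on $L$, that has finite area and relatively compact image extends to a sphere or disk \cite[Theorem 4.1.2]{MS}. So if it is non-constant, its area is at least $c_0\rho_0^2$.

\section{Reduction to the Lagrangian case}\label{sec:red}

\subsection*{A parametric version of Chekanov's theorem}
We fix $a\in\R^k$ and a Lagrangian immersion $\iota\colon L\to W$ of one of two types:
\begin{enumerate}[(I)]
\item $L$ is closed.
\item $L$ is properly embedded and agrees with $D_{a'}$ outside a compact set, for some $a'\neq a$.
\end{enumerate}

A \emph{Hamiltonian on $W$} is a smooth function on $[0,1]\x W$ that depends only on $t\in[0,1]$ outside a compact subset of $W$. A \emph{path} is a map $\gamma\in W^{1,2}([0,1],W)$ with $\gamma(1)\in D_a$, together with a point of $\iota^{-1}(\gamma(0))$. A \emph{chord} of a Hamiltonian $F$ is a path with $\dot\gamma=X_F(\gamma)$. It is \emph{non-degenerate} iff $\phi_F^1\circ\iota$ is transverse to $D_a$ at the given point of $L$.

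Let $(F_s)_{s\in\R}$ be a homotopy of Hamiltonians, equal to $F_\pm$ for $\pm s$ large. A \emph{strip} for $(F_s)$ is a solution $u\colon\R\x[0,1]\to W$ of
\[\partial_su+J(\partial_tu-X_{F_s}(u))=0,\qquad u(\cdot,1)\in D_a,\]
together with a continuous lift of $u(\cdot,0)$ to $L$. We require that $u$ has relatively compact image and finite energy $E(u):=\iint|\partial_su|^2$. If $u$ converges to chords $\gamma_\pm$ then
\begin{equation}\label{eq:e}
e(u):=E(u)+\iint(\partial_sF_s)(u)=\int u^*\Om+\int_0^1F_+(\gamma_+)\,dt-\int_0^1F_-(\gamma_-)\,dt.
\end{equation}
Hence $e$ is locally constant in families of strips and additive under gluing.

Let $Z$ be a non-empty closed submanifold of $L$ that is an open subset of $\iota^{-1}(D_a)$. Assume that $Z$ is \emph{clean}, i.e., $TZ=(d\iota)^{-1}(TD_a)$ along $Z$. Its components may have different dimensions, and we regard its points as constant paths. Let $K$ and $\ell\geq0$ be time-independent Hamiltonians on $W$ that vanish near $\iota(Z)$. We call $\hbar\in(0,\infty]$ a \emph{gap} for $(L,Z,K,\ell)$ iff the following holds.
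\begin{enumerate}
\item[(G1)] Every non-constant $J$-holomorphic plane or half-plane with bounded derivative and relatively compact image has area at least $\hbar$. Here the boundary of a half-plane is required to lie in $D_a$ or to lift continuously to $L$.
\item[(G2)] Let $\sigma\colon\R\to[0,1]$ be smooth and constant near $\pm\infty$. If a strip for $K+\sigma(s)\ell$ has energy less than $\hbar$ and converges at one of its ends to a point of $Z$, then it is constant.
\end{enumerate}
For a path $\gamma$ we write $\bar\ell(\gamma):=\int_0^1\ell(\gamma(t))\,dt$.

\begin{thm}\label{thm:L}
Let $\hbar$ be a gap for $(L,Z,K,\ell)$, let $H$ be a Hamiltonian on $W$ with $\|H\|<\hbar$, and let $T>0$. Let $S$ be the set of all $\tau\in[0,1]$ such that the chords $\gamma$ of $K+H+\tau\ell$ with $\bar\ell(\gamma)\leq T$ are non-degenerate and fewer than $b(Z)$ in number. Then
\[\operatorname{meas}S\leq 4\,b(Z)\,\|H\|/T.\]
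\end{thm}

The Floer theory needed for this is contained in the next proposition. We fix a smooth function $\beta\colon\R\to[0,1]$ with $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[1,\infty)$, and $\beta'>0$ on $(0,1)$. We abbreviate $b:=b(Z)$.

\begin{prop}\label{prop:det}
Let $\hbar$ be a gap for $(L,Z,K,\ell)$, and let
\[K=F_0<F_1<\dots<F_n<F_{n+1}=K+\ell+c(t)\]
be Hamiltonians on $W$, where $E_*:=\int_0^1c\,dt<\hbar$. Assume that all chords of $F_1,\dots,F_n$ are non-degenerate. Consider the homotopies
\[F_{j,s}:=F_j+\beta(s)(F_{j+1}-F_j).\]
After arbitrarily small, compactly supported perturbations of $J$ (depending on $j,s,t$) and of the $F_{j,s}$ (for $s\in[\frac13,\frac23]$), the following holds. For $j=1,\dots,n$ there are strips $u_{j,1},\dots,u_{j,b}$ for $(F_{j,s})$ that start at $b$ distinct chords of $F_j$ and satisfy
\[e(u_{j,i})\geq0,\qquad\sum_{j,i}e(u_{j,i})\leq bE_*.\]
\end{prop}

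The proof uses the following standard facts; see \cite{Fl,FHS}, and \cite{Po,Sc} for clean intersections. Since our strips come with a lift, they meet only one embedded sheet of $L$ near each boundary point and each end. So these facts apply to the immersion $\iota$.
\begin{enumerate}
\item[(F1)] A half-strip of finite energy that stays sufficiently close to $Z$, or to a non-degenerate chord, converges exponentially. Strips with such ends are the zeros of a Fredholm section. If the Hamiltonian vector fields vanish near $\iota(Z)$, the constant strips at points of $Z$ are regular zeros.
\item[(F2)] For an $s$-independent Hamiltonian with non-degenerate chords, all strips are regular for generic $t$-dependent $J$. For a homotopy, a generic perturbation on an $s$-interval makes all strips regular and their evaluation maps to $Z$ transverse to given maps. The latter also holds for one-parameter families of homotopies.
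\item[(F3)] Consider regular strips of index zero for consecutive homotopies that match at non-degenerate chords. For every concatenation of the homotopies with sufficiently long necks, there is exactly one strip close to this configuration, and it is regular.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:det}]\setcounter{claim}{0}
All homotopies in this proof satisfy $\partial_sF_s\geq0$, and we perturb them only where this inequality is strict. Hence $0\leq E(u)\leq e(u)$. We do not perturb $J$ on the ends where the Hamiltonian is $F_0$ or $F_{n+1}$, and at those ends we require convergence to $Z$.

\begin{claim}\label{cl:cpt}
For small perturbations, the spaces of strips with $e(u)\leq E_*$ are compact up to breaking at chords of $F_1,\dots,F_n$. This also holds in compact families of homotopies and when necks are stretched.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:cpt}]
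Choose a compact set $Q\sub W$ whose interior contains the supports of all Hamiltonian vector fields and perturbations. In case (I) we require $\iota(L)\sub Q$, and in case (II) that $L=D_{a'}$ outside $Q$. Then all chords lie in $Q$. Outside $Q$ a strip is $J$-holomorphic, and balls of a fixed small radius meet at most one of the two boundary conditions. By monotonicity, the strips in question lie in a fixed compact set.

Suppose that derivative bounds failed for a sequence of perturbations of $J$ tending to zero. Rescaling would produce a non-constant $J$-holomorphic plane or half-plane with bounded derivative and area at most $E_*$. The boundary lifts converge in this process, because the rescaled maps have bounded derivatives and $\iota$ is an immersion. This contradicts (G1).

It remains to exclude breaking at the ends that converge to $Z$. Let $\mathcal O$ be a small closed $C^0$-neighborhood of $Z$ in the space of paths, as in (F1). Suppose that strips $u_\nu$ first reach $\partial\mathcal O$ at times $s_\nu\to-\infty$. A subsequence of $u_\nu(\cdot+s_\nu,\cdot)$ converges to a strip for $K$ of energy at most $E_*$ that lies in $\mathcal O$ for $s\leq0$ and on $\partial\mathcal O$ at $s=0$. It converges to a point of $Z$ at $-\infty$ and is not constant. This contradicts (G2). The other end is handled in the same way.
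\end{proof}

By Thom's theorem \cite{Th} there are smooth maps $\alpha_1,\dots,\alpha_b$ and $\alpha^1,\dots,\alpha^b$ from closed manifolds to $Z$ that represent dual bases of $H_*(Z,\Z_2)$ for the intersection pairing. We take them in general position. We work over the commutative ring of finite sums of monomials $q^r$, $r\geq0$, with coefficients in $\Z_2$.

For a generic monotone homotopy from $F_0$ to $F_{n+1}$, define a $b\x b$ matrix $\Psi$ as follows. Its $(i,i')$ entry is the sum of $q^{e(u)}$ over all strips from $\alpha_i$ to $\alpha^{i'}$ that have $e(u)\leq E_*$ and index zero, the constraints included. Monotone homotopies form a convex set. So by Claim \ref{cl:cpt}, (F2), and the usual cobordism argument, $\Psi$ does not depend on the homotopy. For the homotopy $K+\beta(s)(\ell+c(t))$, condition (G2) leaves only the constant strips. They are regular and have $e=E_*$. Therefore
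\[\Psi=q^{E_*}\mathbf 1.\]

In the same way we define a matrix $\Psi_j$ from the homotopy $(F_{j,s})$, for $j=0,\dots,n$. Its rows are indexed by the chords of $F_j$ (by the $\alpha_i$ if $j=0$), and its columns by the chords of $F_{j+1}$ (by the $\alpha^i$ if $j=n$). We concatenate these homotopies and stretch the necks. By Claim \ref{cl:cpt}, (F2), and additivity of the index, strips of index zero with $e\leq E_*$ degenerate into exactly one strip of index zero for each $j$. Together with (F3) this gives
\[\Psi_0\Psi_1\cdots\Psi_n=q^{E_*}\mathbf 1+(\text{terms with exponent}>E_*).\]

The determinant of this product contains the monomial $q^{bE_*}$. By the Cauchy--Binet formula it is a sum of products of $b\x b$ minors of $\Psi_0,\dots,\Psi_n$, with one summand for each choice of $b$ distinct chords of every $F_j$, $1\leq j\leq n$. Some summand contains $q^{bE_*}$. Expanding its minors, we find for each $j=0,\dots,n$ a collection of $b$ strips that belong to distinct rows, such that all their values of $e$ add up to $bE_*$. We discard those with $j=0$.
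\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]\setcounter{claim}{0}
We may assume that $\operatorname{meas}S>0$. Fix $E_0\in(\|H\|,\hbar)$. After subtracting a function of $t$, we have $0\leq H_t\leq c_1(t)$ for a smooth function $c_1$ with $\int_0^1c_1<E_0$. We write $F^\tau:=K+H+\tau\ell$ and choose $\Lambda>0$ with $|d\ell|=|X_\ell|\leq\Lambda$.

\begin{claim}\label{cl:bar}
For every $\tau\in S$ there are a compact interval $I_\tau\sub[T/2,T]$ of length $|I_\tau|>0$ and a number $\kappa_\tau>0$ such that every path $\gamma$ with $\bar\ell(\gamma)\in I_\tau$ satisfies $\|\dot\gamma-X_{F^\tau}(\gamma)\|_{L^2}\geq3\kappa_\tau$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:bar}]
Choose $I_\tau$ so that it avoids the finitely many values in $[0,T]$ that $\bar\ell$ takes on chords. Suppose that the norm tends to zero along a sequence of paths with $\bar\ell\in I_\tau$. These paths eventually meet a fixed compact set: this is clear in case (I), and in case (II) it holds because $D_a$ and $D_{a'}$ have positive distance. Their derivatives are bounded in $L^2$. So a subsequence converges uniformly to a chord with $\bar\ell\in I_\tau$, which is impossible.
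\end{proof}

Consider the intervals $[\tau,\tau+\delta]\sub[0,1)$ with $\tau\in S$, $\delta>0$, and
\begin{equation}\label{eq:delta}
\delta\Lambda\leq\kappa_\tau,\qquad\delta T\leq\kappa_\tau|I_\tau|/\Lambda.
\end{equation}
They form a Vitali cover of $S\setminus\{1\}$. Hence there are disjoint ones $[\tau_j,\tau_j+\delta_j]$, $j=1,\dots,n-1$, listed in increasing order, with
\begin{equation}\label{eq:vitali}
\textstyle\sum_j\delta_j\geq\frac12\operatorname{meas}S.
\end{equation}
We abbreviate $I_j:=I_{\tau_j}$ and $\kappa_j:=\kappa_{\tau_j}$, and set $\tau_n:=1$. Choose $\eps>0$ such that $c:=c_1+(n+1)\eps$ has integral less than $E_0$. We define
\[F_j:=F^{\tau_j}+j\eps+P_j,\qquad j=1,\dots,n,\]
where $P_j$ is compactly supported, $C^\infty$-small, satisfies $|P_j|<\eps/4$, and makes all chords non-degenerate. Then the hypotheses of Proposition \ref{prop:det} hold.

Fix $1\leq j<n$. By compactness and the implicit function theorem, $F_j$ has fewer than $b$ chords with $\bar\ell\leq\max I_j$, provided that $P_j$ is small enough. So one of the strips $u_{j,1},\dots,u_{j,b}$ starts at a chord with $\bar\ell>\max I_j$. Call it $u$.

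\begin{claim}\label{cl:cost}
If all perturbations are small enough then $e(u)\geq\delta_jT/2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:cost}]
Define $s_j\in(0,1)$ by $\beta(s_j)(\tau_{j+1}-\tau_j)=\delta_j$. We have $F_{j+1}-F_j\geq(\tau_{j+1}-\tau_j)\ell+\eps/2$, so the perturbed homotopy still satisfies
\[\partial_sF_{j,s}\geq\beta'(s)(\tau_{j+1}-\tau_j)\ell\geq0.\]
If $\bar\ell(u(s,\cdot))\geq T/2$ for all $s\leq s_j$, the claim now follows from (\ref{eq:e}).

Otherwise the function $s\mapsto\bar\ell(u(s,\cdot))$ crosses $I_j$ before time $s_j$. Its derivative is at most $\Lambda\|\partial_su\|_{L^2}$ in absolute value. For $s\leq s_j$ the first condition in (\ref{eq:delta}) gives $|X_{F_{j,s}}-X_{F^{\tau_j}}|\leq2\kappa_j$. Thus by Claim \ref{cl:bar} we have $\|\partial_tu-X_{F_{j,s}}(u)\|_{L^2}\geq\kappa_j$ during the crossing. Allowing a factor $2$ for the perturbation of the metric, we obtain
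\[e(u)\geq E(u)\geq\frac12\int\|\partial_su\|_{L^2}\|\partial_tu-X_{F_{j,s}}(u)\|_{L^2}\,ds\geq\frac{\kappa_j|I_j|}{2\Lambda}\geq\frac{\delta_jT}2.\qedhere\]
\end{proof}

Summing over $j$ and using (\ref{eq:vitali}), we get $\frac T4\operatorname{meas}S\leq bE_0$. The theorem follows by letting $E_0$ tend to $\|H\|$.
\end{proof}

\subsection*{The Lagrangian of a quasi-regular submanifold}
Let $N$ be closed and quasi-regular. We take $k=0$, so that $W=M\x M$ and $D_a=\Delta$, and we set $\iota:=(\pi_0,\pi_1)\colon G\to W$. We discard the components of $M$ that do not meet $N$.

\begin{lemma}\label{le:G}
\begin{enumerate}[(a)]
\item The map $\iota$ is a Lagrangian immersion. At the class of a path $c$, the image of $d\iota$ is the space $\Lambda_c$ of (\ref{eq:Lambda}).
\item The set $IN=\iota^{-1}(\Delta)$ is a clean submanifold, and $N$ is a union of components of it.
\item Let $g\colon[0,1]\to G$ be piecewise smooth and $c$ a representative of $g(0)$. There is a piecewise smooth map $\varsigma\colon[0,1]^2\to N$ such that $\varsigma(0,\cdot)=c$ and $\varsigma(s,\cdot)$ represents $g(s)$ for all $s$. It satisfies $\varsigma^*\om=0$.
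\end{enumerate}
\end{lemma}
\begin{proof}
We use (\ref{eq:model}). The pullback of $\om$ to $\tilde F\x\Sigma$ comes from $\Sigma$, and (a) follows. The set $IN$ lifts to the union over $\gamma\in\Gamma$ of the manifolds $\{(f,\gamma f,z)\mid\gamma z=z\}$. They are disjoint because $\Gamma$ acts freely on $\tilde F$, and clean because it acts linearly on $\Sigma$. The one with $\gamma=1$ gives $N$. This shows (b).

For (c) we may subdivide and assume that $g$ lies in one model. Lift it to $(f_0(s),f_1(s),z(s))$. Lift $c$ to a path in $\tilde F$ from $f_0(0)$ to $f_1(0)$, and extend this to a family of paths $c_s$ from $f_0(s)$ to $f_1(s)$. Set $\varsigma(s,t):=[c_s(t),z(s)]$. Since $\partial_t\varsigma\in\ker\om|_N$, we have $\varsigma^*\om=0$.
\end{proof}

\begin{lemma}[Key Lemma]\label{le:key}
\begin{enumerate}[(a)]
\item There exists a gap for $(G,IN,0,0)$.
\item If $A:=A(M,\om,N)$ is positive then it is a gap for $(G,N,0,0)$.
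\end{enumerate}
\end{lemma}
\begin{proof}
Consider first a non-constant plane of finite area, or such a half-plane with boundary on $\Delta$. The former gives two $J_M$-holomorphic spheres, not both constant. The latter gives one, by gluing its two components. The area of a non-constant sphere is bounded below by a positive constant. It is also at least $A$, since joining the sphere to $N$ by a path turns it into a disk with constant boundary in $N$. So for (G1) it remains to treat half-planes $u$ of finite area whose boundary has a lift $g\colon\R\to G$. For such $u$ the length-area inequality gives radii $R_\nu\to\infty$ such that the lengths of the arcs $u(\{|z|=R_\nu\})$ tend to zero.

\smallskip\noindent{\bf Proof of (a).} By monotonicity, these half-planes lie in a fixed compact set if their area is at most $1$. Suppose that there are non-constant ones with areas tending to zero. Rescale each so that $\sup|du|=1$, and recenter near a point where $|du|\geq1/2$. A subsequence converges to a non-constant plane or half-plane of area zero, which is absurd. Hence (G1) holds for some positive constant.

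The same compactness argument shows that $\sup|du|$ is arbitrarily small for holomorphic strips of sufficiently small energy, and that $|du|$ tends to zero at their ends. Such a strip lies in $O$. Its lift stays in a tubular neighborhood of $IN$ in $G$ and approaches $IN$ at both ends. On that neighborhood $\iota^*\theta$ is closed, and it vanishes on $IN$. So $\iota^*\theta=df$ with $f|_{IN}=0$. By Stokes' theorem the strip has area zero, and (G2) follows.

\smallskip\noindent{\bf Proof of (b).} Let $u$ be a non-constant half-plane as above. After passing to a subsequence, $g(\pm R_\nu)$ converge to points $g_\pm$ with $\iota(g_-)=\iota(g_+)$. Extend $g|_{[-R_\nu,R_\nu]}$ by short paths to a path $g'$ from $g_-$ to $g_+$, and attach a small disk to the half-disk of radius $R_\nu$. We obtain a disk $(v,w)$ in $M\x M$ with boundary $\iota\circ g'$. Its area $\int v^*\om-\int w^*\om$ tends to that of $u$ as $\nu\to\infty$.

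Apply Lemma \ref{le:G}(c) to $g'$. Two sides of the square $\varsigma$ are the boundary loops of $v$ and $w$. The other two are leafwise paths with common endpoints. Thus $v$, $\varsigma$, and the reversal of $w$ combine to a disk in $M$ that has its boundary in a leaf and has area $\int v^*\om-\int w^*\om$. For large $\nu$ this number is positive, hence at least $A$. So (G1) holds.

Now let $u=(v,w)$ be a holomorphic strip of energy less than $A$ that converges to a point of $N$, say at $-\infty$. By (G1) its derivative is bounded, and hence it tends to zero at $+\infty$. Truncate $u$ and modify its ends, changing the area arbitrarily little, so that the first slice is a point of $N$ and the last slice is a point of $IN$. Apply Lemma \ref{le:G}(c) to the lift, starting with a constant path. For each $s$, the paths $v(s,\cdot)$, $w(s,\cdot)$, and $\varsigma(s,\cdot)$ form a loop in $M$. The first of these loops is constant and the last one lies in a leaf. So they sweep out a disk with boundary in a leaf, whose area is arbitrarily close to $E(u)$. Since $E(u)<A$, this forces $E(u)=0$. So (G2) holds.
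\end{proof}

\subsection*{The Lagrangian of a commuting family}

\begin{prop}\label{prop:family}
Let $(M,\om)$ be bounded, $h\colon U\to B$ a commuting family, and $a_*\in B$. There are $r,C>0$ such that the following holds whenever $|a-a_*|\leq r$ and $d(\phi,\id)<C$. Let $R\geq1$, and assume that the leafwise chords of level $a$ with $|\eta|\leq R$ are non-degenerate and fewer than $b(N_a)$ in number. Let $\lambda\colon\R^k\to[0,\infty)$ be smooth and proper, with
\[\lambda(\eta)=0\text{ for }|\eta|\leq R,\qquad|\nabla\lambda|\leq r/2.\]
Then for almost every $\tau\in[0,1]$ there is a leafwise chord $(x,\eta)$ with
\begin{equation}\label{eq:far}
|\eta|>R,\qquad h(x)=a-\tau\nabla\lambda(\eta).
\end{equation}
\end{prop}

\begin{proof}\setcounter{claim}{0}
We may assume that $a_*=0$. Choose $r$ such that $B$ contains the closed ball of radius $4r$, and choose $a'\in\R^k$ with $|a'|>r$.

Let $F(p,\eta)$ be a smooth function on $B\x\R^k$ that agrees with an affine function of $\eta$ outside a compact set. We regard it as the function $F(h(y),\eta)$ on $W$, extended by the affine function where $y\notin U$. Where $y\in U$, its time-one flow is
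\begin{equation}\label{eq:flow}
(x,y,\eta,\xi)\mapsto\big(x,\Phi_{\partial_pF}(y),\eta,\xi+\partial_\eta F\big),
\end{equation}
with derivatives evaluated at $(h(y),\eta)$. In particular, composing such flows amounts to adding the functions.

Fix $F_0$ with $F_0=\langle p,\eta\rangle$ on $\{|p|\leq3r,\ |\eta|\leq1\}$ and $F_0=\langle a',\eta\rangle$ outside a compact set. Then
\[L:=\phi^1_{F_0}(D_0)\]
is a Lagrangian of type (II) for every $|a|\leq r$. Since $\Phi$ is locally free, there is $\eta_0\in(0,1)$ such that $(x,\Phi_\eta x)\in O\setminus\Delta$ if $|h(x)|\leq2r$ and $0<|\eta|\leq\eta_0$. We define
\[V:=\{(x,y,\eta,\xi)\mid(x,y)\in O,\ y\in U,\ |h(y)|<2r,\ |\eta|<\eta_0\}.\]
By (\ref{eq:flow}),
\[L\cap V=\{(x,\Phi_\eta x,\eta,h(x))\mid|h(x)|<2r,\ |\eta|<\eta_0\}.\]
So for $|a|\leq r$ we have
\[Z_a:=L\cap D_a\cap V=\{(x,x,0,a)\mid x\in N_a\}\cong N_a.\]
This intersection is clean, because the vector fields $X_{h_i}$ are linearly independent.

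Let $V'$ be an open neighborhood of $\bigcup_{|a|\leq r}Z_a$ with compact closure in $V$. By compactness there is a small $\rho>0$ with two properties. The closed $\rho$-neighborhood $V''$ of $V'$ lies in $V$. And for each $|a|\leq r$, no closed $\rho$-ball centered on $\partial V'$ meets both $L$ and $D_a$.

\begin{claim}\label{cl:gap}
There is $C>0$ that is a gap for $(L,Z_a,K,\ell)$ for all $|a|\leq r$ and all $K,\ell$ vanishing near $V''$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:gap}]
Take constants $c_0,\rho_0$ for which the monotonicity lemma holds for $L$ and all $D_a$. We may assume that $\rho\leq\rho_0$. We set $C:=c_0\rho^2$. Then (G1) holds.

Let $u$ be a strip as in (G2). By (G1) its derivative is bounded, so its slices approach the set of chords at each end. A chord that meets $V''$ is constant, and is therefore a point of $Z_a$. Suppose that $u$ passes through a point of $\partial V'$. The closed $\rho$-ball around this point meets no chord, so its preimage under $u$ is compact. On this preimage $u$ is $J$-holomorphic and sees at most one boundary condition. Monotonicity gives $E(u)\geq C$, a contradiction.

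Hence $u$ is a holomorphic strip in $V'$ whose ends approach $Z_a$. The form $\Theta:=\theta+\sum_i(\xi_i-a_i)\,d\eta_i$ is a primitive of $\Om$ on $V$ and vanishes on $D_a$. Its restriction to $L\cap V$ is closed and vanishes on the deformation retract $\{\eta=0\}$. So this restriction has a primitive that vanishes on $Z_a$. By Stokes' theorem $E(u)=0$.
\end{proof}

Note that $C$ does not depend on $\phi$, $R$, or $\lambda$. Let these and $a$ be as in the hypothesis, and choose $H$ as in (\ref{eq:cut}) for $Y:=\{|h|\leq3r\}$. We fix $T>0$ and construct data for Theorem \ref{thm:L}.

Choose $R'>R$ such that $\lambda(\eta)\geq T+2$ for $|\eta|\geq R'$, and set $Q:=\{|p|\leq3r,\ |\eta|\leq R'\}$. We choose the following smooth functions:
\begin{itemize}
\item $f(p)\geq0$, with $f=0$ for $|p|\leq2r$ and $f\geq T+2$ for $|p|\geq3r$;
\item a non-decreasing $\vartheta\colon\R\to\R$ that is the identity on $(-\infty,T+1]$ and equals a constant $\ell_\infty$ on $[T+2,\infty)$;
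\item $F_1(p,\eta)$, equal to $\langle p,\eta\rangle$ on $Q$ and to $\langle a',\eta\rangle$ outside a compact subset of $B\x\R^k$;
\item $\chi_0(p,\eta)\in[0,1]$, compactly supported in $B\x\R^k$ and equal to $1$ on $Q$.
\end{itemize}
Set $\ell_0(p,\eta):=\vartheta(f(p)+\lambda(\eta))$. For $\tau\in[0,1]$ consider the function
\[\chi_0H_t(x)+(F_1-F_0)+\tau(\ell_0-\ell_\infty)\]
on $W$. Its flow is complete and preserves $\eta$ and $h(y)$. Outside a compact subset $L_1\sub L$, all three summands vanish near $L$. Choose a compactly supported $\chi\colon W\to[0,1]$ that equals $1$ near $V''$ and near all trajectories starting in $L_1$, for $t,\tau\in[0,1]$. We define
\[K:=\chi\cdot(F_1-F_0),\qquad\ell:=\ell_\infty+\chi\cdot(\ell_0-\ell_\infty),\qquad\tilde H_t:=\chi\chi_0H_t(x).\]
These are Hamiltonians on $W$. We have $\ell\geq0$ and $\|\tilde H\|\leq\|H\|<C$, and $K$ and $\ell$ vanish near $V''$. The factor $\chi$ does not change any trajectory that starts on $L$. Along such a trajectory $\ell$ has the constant value $\ell_0(h(y),\eta)$.

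\begin{claim}\label{cl:chords}
If no leafwise chord satisfies (\ref{eq:far}) for a given $\tau$, then the chords of $K+\tilde H+\tau\ell$ with $\bar\ell\leq T$ are non-degenerate and fewer than $b(Z_a)$ in number.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:chords}]
Consider the trajectory starting at $\phi^1_{F_0}(x,x,\eta,0)$, and assume that $\bar\ell<T+1$ on it. Then $x\in U$, and $(p,\eta):=(h(x),\eta)$ lies in the interior of $Q$. Near this point we have $\chi_0=1$ and $\ell_0=f+\lambda$. By (\ref{eq:flow}) the trajectory ends at
\[\big(\phi(x),\ \Phi_{\eta+\tau\nabla f(p)}(x),\ \eta,\ p+\tau\nabla\lambda(\eta)\big).\]
If this point lies in $D_a$ then $p=a-\tau\nabla\lambda(\eta)$. Hence $|p|<2r$, and $f$ vanishes near $p$. So the chord equations are
\[\phi(x)=\Phi_\eta(x),\qquad h(x)=a-\tau\nabla\lambda(\eta).\]
By assumption their solutions have $|\eta|\leq R$, where all derivatives of $\lambda$ vanish. Thus these equations and their linearizations are those of a leafwise chord of level $a$ with $|\eta|\leq R$. The claim now follows from the hypothesis of the proposition.
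\end{proof}

By the two claims and Theorem \ref{thm:L}, the set of $\tau$ for which (\ref{eq:far}) has no solution has outer measure at most $4b(N_a)C/T$. This set does not depend on $T$, so it is a null set.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:orb}]
Let $C'$ be a gap as in Lemma \ref{le:key}(a), and set $C:=\max\{C',A(M,\om,N)\}$. By the same lemma $C$ is a gap for $(G,N,0,0)$. Let $(Z,\hbar)$ be either $(N,C)$ or $(IN,C')$. Assume that $d(\phi,\id)<\hbar$ and that $(N,\phi)$ is non-degenerate.

Choose $H$ as in (\ref{eq:cut}), with $Y:=N$ and $\|H\|<\hbar$. Set $\tilde H_t(x,y):=\chi(y)H_t(x)$, where $\chi\colon M\to[0,1]$ has compact support and equals $1$ near $N$. The chords of $\tilde H$ correspond to the points $g\in G$ with $\phi(\pi_0(g))=\pi_1(g)$. There are exactly $m(x)$ of them over each $x\in\Fix(\phi,N)$. By Lemma \ref{le:G}(a) they are non-degenerate. If there were fewer than $b(Z)$ of them, then in Theorem \ref{thm:L}, with $K=\ell=0$, we would have $S=[0,1]$ for every $T$. This is impossible for large $T$, and both inequalities follow.

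For the last assertion let $G':=\{g\mid m(\pi_0(g))>1\}$. By (\ref{eq:model}) this set is compact and is covered by finitely many submanifolds of positive codimension. Consider the condition that $(\phi\circ\pi_0,\pi_1)\colon G\to M\x M$ is transverse to $\Delta$ and maps no point of $G'$ to $\Delta$. It is $C^\infty$-open and implies the assertion. To see that it is dense, compose $\phi$ with the time-one flows of the small elements of a finite-dimensional space of compactly supported functions whose differentials span $T^*M$ along $\phi(N)$. Since $\dim G=\operatorname{codim}\Delta$, Sard's theorem shows that almost all of these compositions satisfy the condition.
\end{proof}

Since $B_0$ is compact, it suffices to prove Theorems \ref{thm:ae} and \ref{thm:every} for a ball $B_0=\{|a-a_*|\leq r\}$, with $r$ and $C$ as in Proposition \ref{prop:family}.

\begin{proof}[Proof of Theorem \ref{thm:ae}]
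The levels over $B_0$ are diffeomorphic, so $b:=b(N_a)$ is constant. For $0\leq i<b$ let $S_i$ be the set of all $a\in B_0$ for which there are exactly $i$ leafwise chords of level $a$, all of them non-degenerate. If (i) fails at $a$ then $a\in S_0$. A leafwise fixed point on a non-closed leaf belongs to exactly one leafwise chord. So if (ii) fails at $a$ then $a\in S_i$ for some $i<b$. It therefore suffices to show that each $S_i$ is a null set.

Suppose that $S_i$ is not. By Lebesgue's density theorem for outer measure, it has outer density $1$ at some point $a\in S_i$. Choose $R\geq1$ such that the $i$ leafwise chords of level $a$ have $|\eta|<R$. By the implicit function theorem and compactness there is $\eps\in(0,r/2)$ with the following property: each level in $[a-\eps,a+\eps]$ has at least $i$ leafwise chords with $|\eta|<R$, and none with $R\leq|\eta|\leq R+1$.

Let $\mathcal E$ be the set of levels of the leafwise chords with $|\eta|\geq R$. It is $\sigma$-compact, hence measurable, and it is disjoint from $S_i\cap[a-\eps,a+\eps]$. So $\mathcal E$ has density $0$ at $a$.

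Now choose an even function $\lambda$ as in Proposition \ref{prop:family}, with $|\lambda'|\leq\eps$ everywhere and $\lambda'=\eps$ on $[R+1,\infty)$. For almost every $\tau\in[0,1]$ we obtain a leafwise chord satisfying (\ref{eq:far}). Its level lies in $[a-\eps,a+\eps]$, so it has $|\eta|>R+1$. Hence its level is $a-\tau\eps$ or $a+\tau\eps$. It follows that $\mathcal E$ fills at least half of every interval $[a-\delta,a+\delta]$ with $\delta\leq\eps$. This is a contradiction.
\end{proof}

\begin{rmk}\label{rmk:generic}\normalfont
Let $k=1$, and assume that the closed leaves fill a null set in $U$. Let $B_1$ be a relatively compact open neighborhood of $B_0$ in $B$. As in the proof of Theorem \ref{thm:orb}, include $\phi$ in a family $(\phi_v)$, with $v$ in a small Euclidean ball, such that $v\mapsto\phi_v(x)$ is a submersion for every $x\in h^{-1}(B_1)$. The triples $(v,x,\eta)$ with $h(x)\in B_1$ and $\phi_v(x)=\Phi_\eta(x)$ form a manifold that projects submersively to $(x,\eta)$. So those with $x$ on a closed leaf form a null set. The map $(v,x,\eta)\mapsto(v,h(x))$ goes between manifolds of equal dimension, and its critical points are the degenerate leafwise chords. By the theorems of Sard and Fubini, for almost every $v$ the map $\phi_v$ satisfies the hypotheses of Theorem \ref{thm:ae}(ii) for almost every $a\in B_0$.
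\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:every}]
If there is a leafwise chord of level $a$, a constant sequence satisfies (i). Otherwise Proposition \ref{prop:family} applies with $R=1$. Since $\int^\infty dt/(1+t)=\infty$, for every $\nu\geq1$ there is a proper radial function $\lambda_\nu\geq0$ that vanishes on the unit ball and satisfies
\[|\nabla\lambda_\nu(\eta)|\leq\frac r{2\nu(1+|\eta|)}.\]
A solution $(x_\nu,\eta_\nu)$ of (\ref{eq:far}) for $\lambda_\nu$ has $(1+|\eta_\nu|)|h(x_\nu)-a|\leq r/(2\nu)$. This shows (i).

After passing to a subsequence, $x_\nu$ converges to a point $x\in N_a$ with $\phi(x)\in N_a$. Let $\pi$ be a smooth retraction of a neighborhood of $N_a$ onto $N_a$. The vector $d\pi(y)X_{h_i}(y)-X_{h_i}(\pi(y))$ vanishes for $y\in N_a$, so its norm is $O(|h(y)-a|)$. Hence the velocity of the path $z_\nu(t):=\pi(\Phi_{t\eta_\nu}(x_\nu))$, $t\in[0,1]$, differs from a vector tangent to the leaf by at most
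\[\eps_\nu:=\mathrm{const}\cdot|\eta_\nu|\,|h(x_\nu)-a|\to0.\]
If $f$ is Lipschitz and constant on the leaves, then $|(f\circ z_\nu)'|\leq\operatorname{Lip}(f)\,\eps_\nu$ almost everywhere. The endpoints of $z_\nu$ converge to $x$ and $\phi(x)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
By Bolle's neighborhood theorem \cite{Bo}, a neighborhood of $N$ is symplectomorphic to $N\x B$ with the form $\om|_N+\sum_id(p_i\alpha_i)$, where $B\sub\R^k$ is a ball and $N=N\x\{0\}$. Let $Y_i$ be the leafwise vector fields on $N$ with $\alpha_j(Y_i)=\delta_{ij}$. Contracting the form with $Y_i$ gives $-dp_i$. Hence $h:=p$ is a commuting family, and the action $\Phi$ is the same on every level $N\x\{p\}$.

Let $C$ be as in Theorem \ref{thm:every} for $B_0=\{0\}$, and let $\phi\in\mathcal B$. Projecting the points of Theorem \ref{thm:every}(i) to $N$ and passing to a subsequence, we find $x_\nu\in N$ and $\eta_\nu\in\R^k$ with $x_\nu\to x$ and $\Phi_{\eta_\nu}(x_\nu)\to\phi(x)$. This shows (i).

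Let $\mathcal U_i$ be the set of all $\phi\in\mathcal B$ that have $i$ non-degenerate leafwise chords of level $0$ with distinct base points. This set is open in $\mathcal B$. By the preceding paragraph and Lemma \ref{le:close}, the set $\mathcal U_1$ is dense. This shows (ii).

For (iii) it suffices to approximate each $\phi\in\mathcal U_i$, $i\geq1$, by elements of $\mathcal U_{i+1}$. Let $(x^j,\eta^j)$, $j=1,\dots,i$, be the given leafwise chords, and let $\Sigma\sub N$ be a small transversal through $x^1$. By Lemma \ref{le:rec} there are points $z_\nu\neq z_\nu'$ in $\Sigma$, both converging to $x^1$, with $z_\nu'=\Phi_{\zeta_\nu}(z_\nu)$ for some $\zeta_\nu$. Then $\Phi_{\eta^1+\zeta_\nu}(z_\nu)\to\phi(x^1)$. Lemma \ref{le:close} gives maps $\phi_\nu\to\phi$ in $\mathcal B$ for which $(z_\nu,\eta^1+\zeta_\nu)$ is a non-degenerate leafwise chord.

The old leafwise chords persist as $(x^j_\nu,\eta^j_\nu)\to(x^j,\eta^j)$. For large $\nu$ and $j\geq2$ we have $x^j_\nu\neq z_\nu$. If $x^1_\nu=z_\nu$, then $\Phi_{\eta^1_\nu}(z_\nu)=\phi_\nu(z_\nu)=\Phi_{\eta^1}(z_\nu')$. This is impossible for large $\nu$, since $\eta^1_\nu-\eta^1\to0$ and the map $(\eta,z)\mapsto\Phi_\eta(z)$ is injective near $(0,x^1)\in\R^k\x\Sigma$. So $\phi_\nu\in\mathcal U_{i+1}$.
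\end{proof}

\appendix
\section{Auxiliary results}

Here $N$ is closed and stable, and $\Phi$ is the action from the proof of Corollary \ref{cor:stable}.

\begin{lemma}\label{le:close}
Let $\phi\in\Ham(M,\om)$, and let $(x_\nu,\eta_\nu)\in N\x\R^k$ satisfy $x_\nu\to x$ and $y_\nu:=\Phi_{\eta_\nu}(x_\nu)\to\phi(x)$. Then there are $\phi_\nu\in\Ham(M,\om)$, converging to $\phi$ in the $C^\infty$-topology and in the Hofer distance, such that for large $\nu$ the pair $(x_\nu,\eta_\nu)$ is a non-degenerate leafwise chord of $\phi_\nu$.
\end{lemma}
\begin{proof}
We work in a Darboux chart around $\phi(x)$. First compose $\phi$ with the translation that takes $\phi(x_\nu)$ to $y_\nu$. Then compose with a linear symplectic map centered at $y_\nu$. Graphs of linear symplectic maps form an open subset of the Lagrangian Grassmannian, and transversality to the subspace (\ref{eq:Lambda}) is a dense condition there. So we can achieve non-degeneracy with a linear map that is within $1/\nu$ of the identity. Both corrections are generated by polynomials of degree at most two that tend to zero. Multiplying these by a fixed cutoff function gives $\phi_\nu$.
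\end{proof}

\begin{lemma}\label{le:rec}
If $N$ has no compact leaf with trivial holonomy, then every non-empty local transversal $\Sigma\sub N$ contains two distinct points of the same leaf.
\end{lemma}
\begin{proof}
Suppose that every leaf meets $\Sigma$ at most once. Then the leaves through $\Sigma$ have trivial holonomy, so they are non-compact. Thus for each $z\in\Sigma$ the quotient of $\R^k$ by the discrete stabilizer of $z$ has infinite volume. Let $v_R(z)$ be the volume of the image of the ball $\{|\eta|<R\}$ in this quotient.

The map $(\eta,z)\mapsto\Phi_\eta(z)$ pulls the volume form $\alpha_1\wedge\dots\wedge\alpha_k\wedge\om|_N^{n-k}$ back to $d\eta_1\wedge\dots\wedge d\eta_k\wedge\om|_\Sigma^{n-k}$. Since distinct points of $\Sigma$ have disjoint orbits, the image of $\{|\eta|<R\}\x\Sigma$ has volume $\int_\Sigma v_R\,\om^{n-k}$. By monotone convergence this tends to infinity with $R$. But $N$ has finite volume.
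\end{proof}

\end{document}
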